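\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{THM}{\textbf{Theorem}}
\newtheorem{CON}[THM]{\textbf{Conjecture}}
\newtheorem{COR}[THM]{\textbf{Corollary}}
\newtheorem{CLA}{\textbf{Claim}}[section]

\newcommand{\lC}{\overset{\leftharpoonup}{C}}
\newcommand{\rC}{\overset{\rightharpoonup}{C}}
\DeclareMathOperator{\cir}{circ}
\DeclareMathOperator{\sun}{sun}

\begin{document}
\title{Degree sum condition for long cycles in tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sigma_3$ be the least degree sum of three independent vertices of a graph. Bauer, Morgana, Schmeichel, and Veldman conjectured in 1989 that a 1-tough graph on $n\ge 3$ vertices with $\sigma_3\ge n$ has a cycle of length at least $\min\{n,\frac{3n+1}{4}+\frac{\sigma_3}{6}\}$, and hence at least $\frac{11n+3}{12}$. They obtained $\frac{5n}{6}$, and Li in 1995 reached about $\frac{8n}{9}$ for graphs of minimum degree at least $\frac n3$. We prove the conjecture for every $n$. The bound is sharp. The main step is a closure theorem: a maximal non-Hamiltonian 1-tough graph with $\sigma_3\ge n$ has at least $\frac{\sigma_3}{3}$ vertices of degree $n-1$. This theorem also gives an exact formula for the circumference in terms of path covers.
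\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a vertex $v$ of a graph $G$, we write $N(v)$ for its neighborhood and $\deg(v)$ for its degree, and $u\sim v$ means that $u\in N(v)$. For $S\subseteq V(G)$, put $N(S)=\bigcup_{v\in S}N(v)$ and $\deg(v,S)=|N(v)\cap S|$. Of two disjoint vertex sets, one is \emph{complete to} the other if all edges between them are present. A \emph{universal clique} is a set of vertices of degree $|V(G)|-1$. The join of $G$ and $H$ is written $G\vee H$.

The \emph{circumference} $\cir(G)$ is the length of a longest cycle of $G$, and $c(G)$ is the number of components of $G$. We let $\sigma_3(G)$ be the least degree sum of three pairwise non-adjacent vertices, with $\sigma_3(G)=\infty$ if there are no such vertices. Following Chv\'atal~\cite{Chv}, $G$ is \emph{$t$-tough} if $c(G-S)\le |S|/t$ whenever $G-S$ is disconnected. In 1989, Bauer, Morgana, Schmeichel, and Veldman~\cite{BMSV} proved the following bound.

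\begin{THM}\label{thm:BMSV}
If $G$ is a 1-tough graph on $n\ge 3$ vertices with $\sigma_3(G)\ge n$, then $\cir(G)\ge \min\{n,\frac n2+\frac{\sigma_3(G)}{3}\}\ge\frac{5n}{6}$.
\end{THM}

They also proposed the best possible form of this bound; see the survey~\cite{BBS} for background.

\begin{CON}\label{con}
If $G$ is a 1-tough graph on $n\ge 3$ vertices with $\sigma_3(G)\ge n$, then
\[
\cir(G)\ge \min\left\{n,\ \frac{3n+1}{4}+\frac{\sigma_3(G)}{6}\right\}\ge \frac{11n+3}{12}.
\]
\end{CON}

Fa\ss bender~\cite{Fas} proved that a 1-tough graph with $n\ge 13$ and $\sigma_3(G)\ge\frac{3n-14}{2}$ is Hamiltonian, as the conjecture predicts. A theorem of Hoa~\cite{Hoa} adds 1 to the term $\frac n2+\frac{\sigma_3(G)}{3}$ in Theorem~\ref{thm:BMSV}. The closest result that we know of is due to Li~\cite{Li}. Under the stronger hypothesis that the minimum degree $\delta$ is at least $\frac n3$, Li showed that
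\[
\cir(G)\ge\min\left\{n,\frac{2n+1+2\delta}{3},\frac{3n+2\delta-3}{4}\right\}\ge\min\left\{\frac{8n+3}{9},\frac{11n-9}{12}\right\}.
\]
Bounds in terms of neighborhood unions were given in~\cite{BFV,Lai}. We prove Conjecture~\ref{con}. It is the case $t=1$ of the next theorem.

\begin{THM}\label{main}
Let $t\ge 1$ be a real number and $G$ be a $t$-tough graph on $n\ge 3$ vertices with $\sigma_3(G)\ge n$. Then
\[
\cir(G)\ge \min\left\{n,\ \frac{3n+1}{4}+\Big(5-\frac 3t\Big)\frac{\sigma_3(G)}{12}\right\}.
\]
\end{THM}

A graph with $\cir(G)>n-1$ is Hamiltonian, so Theorem~\ref{main} has the following immediate consequence.

\begin{COR}\label{cor}
Let $t\ge1$ and $G$ be a $t$-tough graph on $n\ge 3$ vertices with $\sigma_3(G)\ge n$. If $\sigma_3(G)>\frac{3t(n-5)}{5t-3}$, then $G$ is Hamiltonian. In particular, $G$ is Hamiltonian if $t\ge\frac32$.
\end{COR}

Bauer, Broersma, van den Heuvel, and Veldman~\cite{BBHV} proved that a $t$-tough graph with $\delta>\frac{n}{t+1}-1$ is Hamiltonian, and Sanka and Shan~\cite{SS} proved the Ore-type version. For every $t$ with $1<t<2$, Corollary~\ref{cor} replaces the coefficient $\frac1{t+1}$ by the smaller number $\max\{\frac13,\frac{t}{5t-3}\}$. We do not claim that our bounds are sharp when $t>1$.

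Theorem~\ref{main} comes from an exact formula for the circumference. A \emph{path cover} of a graph $H$ is a set of vertex-disjoint paths, possibly trivial, that together contain all vertices of $H$. Let $\pi(H)$ be the least size of a path cover. Deleting a nonempty set $S$ from a longest cycle of an $n$-vertex graph $G$ leaves at most $|S|$ paths, or the cycle itself. Hence
\begin{equation}\label{eq:easy}
\pi(G-S)\le |S|+n-\cir(G).
\end{equation}
We show that some large set attains equality. The proof works under either of two hypotheses, so we call a graph $G$ on $n\ge3$ vertices \emph{admissible} if
\begin{enumerate}[(i)]
\item $G$ is 1-tough and $\sigma_3(G)\ge n$, or
\item $G$ is 2-connected and $\sigma_3(G)\ge n+2$.
\end{enumerate}
Admissible graphs are 2-connected, and they remain admissible when edges are added.

\begin{THM}\label{thm:formula}
Let $G$ be an admissible non-Hamiltonian graph on $n$ vertices. Then there is a set $W\subseteq V(G)$ with $|W|\ge\frac{\sigma_3(G)}{3}$ such that $\cir(G)=n+|W|-\pi(G-W)$.
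\end{THM}

H\"aggkvist~\cite{Hag} found a large set $W$ with $\pi(G-W)>|W|$ in 2-connected non-Hamiltonian graphs of minimum degree at least about $\frac{8n}{17}$. Theorem~\ref{thm:formula} lowers this degree to $\frac{n+2}{3}$, and neither degree sum bound in (i) and (ii) can be reduced.

A non-Hamiltonian graph is \emph{maximal non-Hamiltonian} if adding any missing edge creates a Hamilton cycle. We derive Theorem~\ref{thm:formula} from the following description of such graphs.

\begin{THM}[Closure Theorem]\label{thm:closure}
Every admissible maximal non-Hamiltonian graph $G$ has a universal clique of size at least $\frac{\sigma_3(G)}{3}$.
\end{THM}

The plan behind Theorem~\ref{thm:closure} is taken from Shan and Tanyel's proof~\cite{ST} of Ho\`ang's degree sequence conjecture, which builds on~\cite{BC,Hoang,HR}. They study a cycle missing one vertex, together with an independent set of one-vertex gaps that has a small neighborhood. This allows them to add edges below the Bondy--Chv\'atal threshold, and they then find a large universal clique in the closed graph. Their closure lemma assumes $t\ge4$ and is false for $t=1$~\cite{ST2}, so we cannot apply it. Instead, we use the one-vertex gaps to select the vertices at which edges can be added.

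The last ingredient bounds $\pi(G-W)$. Let
\[
s(H)=\max\{c(H-S)-|S| : S\subseteq V(H)\}.
\]
This is Jung's scattering number~\cite{Jung}, except that $H-S$ is not required to be disconnected. In particular, $s(H)\ge1$.

\begin{THM}\label{thm:cover}
If $H$ is a graph with at least one edge, then $4\pi(H)\le |V(H)|+3s(H)-1$.
\end{THM}

Every cycle $C$ below has a fixed orientation. The successor and predecessor of $v\in V(C)$ are $v^+$ and $v^-$, and $S^+$ and $S^-$ are the sets of successors and predecessors of the vertices in $S\subseteq V(C)$. The path of $C$ from $u$ to $v$ is written $u\rC v$ if it follows the orientation, and $u\lC v$ if it goes against it.

Section 2 deduces Theorem~\ref{main} from Theorems~\ref{thm:formula} and~\ref{thm:cover} and gives the extremal examples. Sections 3, 4, and 5 contain the proofs of Theorems~\ref{thm:formula}, \ref{thm:closure}, and~\ref{thm:cover}.

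\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $r=n-\cir(G)$. We may assume that $r\ge1$. Take $W$ from Theorem~\ref{thm:formula}, and put $w=|W|$ and $H=G-W$. Then $\pi(H)=w+r$. A non-complete $t$-tough graph has minimum degree at least $2t$, so $w\ge\sigma_3(G)/3\ge 2t$.

Let $S\subseteq V(H)$. If $c(H-S)\ge2$, then toughness gives
\[
c(H-S)-|S|\le\frac{w+|S|}{t}-|S|\le\frac wt.
\]
Otherwise $c(H-S)-|S|\le1\le w/t$. Thus $s(H)\le w/t$. The graph $H$ has an edge, since otherwise $s(H)=\pi(H)>w$. By Theorem~\ref{thm:cover},
\[
4(w+r)\le (n-w)+\frac{3w}{t}-1.
\]
Therefore
\[
\cir(G)=n-r\ge\frac{3n+1}{4}+\Big(5-\frac3t\Big)\frac w4\ge \frac{3n+1}{4}+\Big(5-\frac3t\Big)\frac{\sigma_3(G)}{12}. \qedhere
\]
\end{proof}

We check sharpness with three standard constructions. For $r\ge1$, let $H_r$ be obtained from $K_{2r+1}$ by attaching a pendant vertex to each vertex. For $w\ge4r+1$, let
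\[
G=K_w\vee\big((w-1)K_1\cup H_r\big).
\]
Then $n=2w+4r+1$ and $\sigma_3(G)=3w\ge n$. Every cutset contains $V(K_w)$, and deleting $j$ vertices from $H_r$ leaves at most $j+1$ components, so $G$ is 1-tough. A path of $H_r$ contains at most two pendant vertices, so $\pi(G-V(K_w))\ge w+r$. By~\eqref{eq:easy},
\[
\cir(G)\le n-r=\frac{3n+1}{4}+\frac{\sigma_3(G)}{6}.
\]
Thus the bound in Conjecture~\ref{con} is attained.

Now let $p\ge3$. Take three disjoint copies of $K_p$, add a triangle with one vertex in each copy, and join a new vertex to all other vertices. This graph is 1-tough, with $n=3p+1$, $\sigma_3=n-1$, and circumference only $2p+2$. The graph $K_2\vee 3K_p$ is 2-connected and non-Hamiltonian, with $\sigma_3=n+1$. In both graphs, every induced subgraph is covered by three cliques and so has a path cover of size at most $3\le\sigma_3/3$. Hence the conclusion of Theorem~\ref{thm:formula} fails for both.

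\section{Proof of Theorem~\ref{thm:formula}}

Let $p(G)$ be the number of vertices of a longest path of $G$. Here and in the next section we use a result of Enomoto, van den Heuvel, Kaneko, and Saito~\cite{EHKS}.

\begin{THM}\label{thm:EHKS}
Let $G$ be a graph on $n\ge3$ vertices. If $G$ is 1-tough with $\sigma_3(G)\ge n$, or 2-connected with $\sigma_3(G)\ge n+2$, then $\cir(G)\ge p(G)-1$.
\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $r=n-\cir(G)\ge1$. Put $G_0=G$ and $G_j=G\vee K_j$ for $j\ge1$. For $j\ge1$, the graph $G_j$ is 2-connected and
\[
\sigma_3(G_j)=\sigma_3(G)+3j\ge (n+j)+2.
\]
So every $G_j$ is admissible. As $G_j$ arises from $G_{j+1}$ by deleting one vertex, Theorem~\ref{thm:EHKS} gives
\[
\cir(G_{j+1})\le p(G_j)+1\le\cir(G_j)+2.
\]
It follows that $\cir(G_{r-1})\le n-r+2(r-1)<n+r-1$. Thus $G_{r-1}$ is not Hamiltonian.

Add edges to $G_{r-1}$ to obtain a maximal non-Hamiltonian graph $G^*$, and let $\Omega$ be the set of vertices adjacent in $G^*$ to all others. Since $G^*$ is admissible, Theorem~\ref{thm:closure} yields
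\[
|\Omega|\ge\frac{\sigma_3(G^*)}{3}\ge\frac{\sigma_3(G)}{3}+r-1.
\]
The $r-1$ vertices outside $G$ belong to $\Omega$. So $W=\Omega\cap V(G)$ satisfies $|W|=|\Omega|-r+1\ge\sigma_3(G)/3$.

The graph $G-W$ is a spanning subgraph of $G^*-\Omega$. If it had a path cover with at most $|\Omega|$ paths, we could link these paths through the vertices of $\Omega$ into a Hamilton cycle of $G^*$. Hence $\pi(G-W)\ge|\Omega|+1=|W|+r$, and equality holds by~\eqref{eq:easy}.
\end{proof}

\section{Proof of Theorem~\ref{thm:closure}}

Two more known results are needed. The first is~\cite[Lemma 2]{Hoa}, also stated as~\cite[Lemma 5]{Lai}; it goes back to~\cite{BMSV}.

\begin{THM}\label{thm:mu}
Let $G$ be a non-Hamiltonian 1-tough graph on $n\ge3$ vertices with $\sigma_3(G)\ge n$. Then some longest cycle of $G$ misses a vertex of degree at least $\frac n3$.
\end{THM}

The second is Woodall's Hopping Lemma~\cite{Woo}, for a cycle that misses one vertex.

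\begin{THM}\label{thm:hop}
Let $G$ be a non-Hamiltonian graph, $z\in V(G)$, and $C$ be a Hamilton cycle of $G-z$. Then there is a set $X\subseteq V(C)$ containing no two consecutive vertices of $C$ such that $Y=\{z\}\cup(X^+\cap X^-)$ satisfies $N(Y)=X$.
\end{THM}

In the usual formulation, $X$ is the union of the sets $X_1=N(z)$ and $X_{i+1}=N(\{z\}\cup(X_i^+\cap X_i^-))$. Note that $X\cap Y=\emptyset$, so $Y$ is independent.

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Let $n=|V(G)|$ and $\sigma=\sigma_3(G)$. We first find two vertices with the same neighborhood $W$, where $|W|\ge\sigma/3$. We then prove that $W$ is a universal clique. The first three claims are standard.

\begin{CLA}\label{cl:shift}
Let $x$ and $y$ be distinct non-adjacent vertices, and let $Z\subseteq N(x)$. Then at least $|Z|$ vertices of $N(Z)\setminus\{y\}$ are not adjacent to $y$. In particular, $\deg(x)+\deg(y)\le n-1$.
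\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:shift}]
By maximality, $G$ has a Hamilton path $v_1\ldots v_n$ with $v_1=x$ and $v_n=y$. If $v_i\in Z$, then $v_{i-1}\in N(Z)\setminus\{y\}$. Also $v_{i-1}\not\sim y$, as otherwise $v_1\ldots v_{i-1}v_nv_{n-1}\ldots v_iv_1$ is a Hamilton cycle. For the last assertion, take $Z=N(x)$.
\end{proof}

Let $D=\{v\in V(G): G-v \text{ is Hamiltonian}\}$. As $G$ has a Hamilton path, $D\ne\emptyset$ by Theorem~\ref{thm:EHKS}.

\begin{CLA}\label{cl:succ}
Let $z\in D$, let $C$ be a Hamilton cycle of $G-z$, and let $A=N(z)$.
\begin{enumerate}[(1)]
\item Both $A^+\cup\{z\}$ and $A^-\cup\{z\}$ are independent.
\item If $x,v\in A^+$ are distinct and $x\sim v^+$, then $v\in D$.
\end{enumerate}
\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:succ}]
The vertex $z$ has no two consecutive neighbors on $C$. If $x,v\in A^+$ were adjacent, then $xv\rC x^-zv^-\lC x$ would be a Hamilton cycle. This and the symmetric argument give (1). For (2), the cycle $xv^+\rC x^-zv^-\lC x$ misses only $v$.
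\end{proof}

Choose $z\in D$ of maximum degree, and let $C$ be a Hamilton cycle of $G-z$.

\begin{CLA}\label{cl:z}
We have $\deg(z)\ge n/3$, and the inequality is strict if $G$ satisfies (ii).
\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:z}]
Under (i), apply Theorem~\ref{thm:mu}. Assume (ii), let $A=N(z)$, and note that $|A|\ge2$. Take any distinct $x,y\in A^+$. Put $Q_1=V(x\rC y^-)$ and $Q_2=V(y\rC x^-)$, and define
\begin{align*}
T_1&=\{v\in Q_1: v^+\sim x\}\cup\{v\in Q_2: v^+\sim y\},\\
T_2&=\{v\in Q_1: v\sim y\}\cup\{v\in Q_2: v\sim x\}.
\end{align*}
Since $A^+\cup\{z\}$ is independent, $|T_1|+|T_2|=\deg(x)+\deg(y)$ and $T_2\cap A^+=\emptyset$. A vertex $v\in T_1\cap T_2\cap Q_1$ would give the Hamilton cycle $x\rC vy\rC x^-zy^-\lC v^+x$. By symmetry, $T_1\cap T_2=\emptyset$. Thus
\[
n+2\le |T_1|+|T_2|+|A^+|\le n-1+|T_1\cap A^+|.
\]
So $T_1\cap A^+$ has a vertex other than $x$ and $y$, and this vertex lies in $D$ by Claim~\ref{cl:succ}(2). As $x$ and $y$ were arbitrary, $|A^+\cap D|\ge3$. This set is independent, so the choice of $z$ gives $\deg(z)\ge\sigma/3>n/3$.
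\end{proof}

Let $X$ and $Y$ be given by Theorem~\ref{thm:hop}. The graph $C-X$ consists of $|X|$ paths, exactly $|Y|-1$ of which are single vertices. Hence
\[
n-1\ge|X|+(|Y|-1)+2(|X|-|Y|+1).
\]
Together with $|X|\ge\deg(z)\ge n/3$, this gives
\begin{equation}\label{eq:Y}
|Y|\ge3|X|-n+2\ge2.
\end{equation}
Define
\[
W=\{x\in X: Y\subseteq N(x)\}\quad\text{and}\quad B=X\setminus W.
\]
The next two claims show that $B$ is small and has few neighbors in $Y$.

\begin{CLA}\label{cl:B}
If $|Y|\ge3$, then $|Y|\ge2|B|+3$.
\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:B}]
We may assume that $B\ne\emptyset$. Let $h=3|X|-\sigma$, so that $|Y|\ge h+2$ by~\eqref{eq:Y}. For $y\in Y$, let $f(y)=|X|-\deg(y)$, which is the number of non-neighbors of $y$ in $X$. Since $Y$ is independent, the sum of $f$ over any three vertices of $Y$ is at most $h$. As $f\ge0$ and $|Y|\ge3$, the same holds for one or two vertices. Averaging over triples gives $\sum_{y\in Y}f(y)\le h|Y|/3$.

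Let $x\in B$ and $a=\deg(x,Y)$. Then $a\ge1$ because $X=N(Y)$. For each non-neighbor $y\in Y$ of $x$, Claim~\ref{cl:shift} with $Z=N(x)\cap Y$ gives $f(y)\ge a$. There are $|Y|-a\ge1$ such vertices $y$, so $a\le h$. Then $|Y|-a\ge2$, so $2a\le h$. Then $|Y|-a\ge a+2\ge3$, so $3a\le h<|Y|$.

Thus every vertex of $B$ has more than $2|Y|/3$ non-neighbors in $Y$, and
\[
\frac{2|Y|}{3}\,|B|<\sum_{y\in Y}f(y)\le\frac{h|Y|}{3}.
\]
Hence $2|B|<h\le|Y|-2$.
\end{proof}

\begin{CLA}\label{cl:NB}
We have $|N(B)\cap Y|\le2|B|$.
\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:NB}]
We use P\'osa's rotation argument~\cite{Posa} with a restricted set of pivots. Let $S\subseteq B$ be maximal such that $|N(S)\cap Y|\le2|S|$; the empty set satisfies this inequality. Suppose that there is a vertex $x\in B\setminus S$. Choose $y\in Y$ with $x\not\sim y$ and a Hamilton path $P$ from $x$ to $y$. Put $Y'=Y\setminus N(S)$.

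Let $v_1\ldots v_n$ be a Hamilton path with $v_n=y$, and let $v_i\in Y'$ be adjacent to $v_1$. Then $i<n$. The \emph{rotation with pivot $v_i$} replaces this path by $v_{i-1}v_{i-2}\ldots v_1v_iv_{i+1}\ldots v_n$. We allow $i=2$, in which case the path is unchanged. Let $T$ consist of the first vertices of all paths obtained from $P$ by zero or more rotations.

Each vertex of $T\setminus\{x\}$ has a neighbor in $Y'$, and so lies in $X\setminus S$. No vertex of $T$ is adjacent to $y$, since $G$ is not Hamiltonian. Therefore $\emptyset\ne T\subseteq B\setminus S$.

Let $u\in N(T)\cap Y'$. Then $u$ is an internal vertex of $P$, and some sequence of rotations starting from $P$ uses $u$ as a pivot. Consider the first rotation in this sequence with pivot $u$. An edge removed by an earlier rotation joins another pivot to a vertex of $T$, so it is not incident with $u$. Thus $u$ still has the same two neighbors on the current path as on $P$, and the rotation makes one of them the first vertex. So $u$ is next to a vertex of $T$ on $P$.

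It follows that $|N(T)\cap Y'|\le2|T|$. Then $|N(S\cup T)\cap Y|\le2|S|+2|T|$, contrary to the maximality of $S$. Hence $S=B$.
\end{proof}

\begin{CLA}\label{cl:twins}
At least two vertices of $Y$ have neighborhood exactly $W$, and $|W|\ge\sigma/3$.
\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:twins}]
If $|Y|\ge3$, then by Claims~\ref{cl:B} and~\ref{cl:NB}, three vertices of $Y$ have no neighbor in $B$. Each has neighborhood $W$, so $\sigma\le3|W|$.

Suppose that $Y=\{z,z'\}$. Then equality holds throughout~\eqref{eq:Y}. So $X=N(z)$, $|X|=n/3$, and $C-X$ consists of $z'$ and $|X|-1$ paths on two vertices. By Claim~\ref{cl:z}, $G$ does not satisfy (ii), so it is 1-tough and $c(G-X)\le|X|$. As $z$ and $z'$ are isolated in $G-X$, some edge joins two of the two-vertex paths. By Claim~\ref{cl:succ}(1), this edge has the form $xv^+$ with distinct $x,v\in X^+\setminus\{z'\}$. Claim~\ref{cl:succ}(2) gives $v\in D$, and so $\deg(v)\le\deg(z)=n/3$.

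Now $\{z,z',v\}$ is an independent set whose vertices all have degree at most $n/3$. Hence $\sigma=n$ and $\deg(z')=n/3$. It follows that $N(z')=N(z)=X=W$ and $|W|=\sigma/3$.
\end{proof}

From here on we do not use that $z$ has maximum degree in $D$. If $N(z)\ne W$, take $y\in Y$ with $N(y)=W$. Since $y^-,y^+\in W\subseteq N(z)$, we may replace $y$ by $z$ on $C$ and exchange the names of these two vertices. The sets $X$ and $Y$ still satisfy the conclusion of Theorem~\ref{thm:hop}. So we may assume that
\[
N(z)=N(z')=W\quad\text{for some } z'\in Y\cap V(C).
\]

Let $U=\{z\}\cup(W^+\cap W^-)$. Then $\{z,z'\}\subseteq U\subseteq Y$, so $W$ is complete to $U$ and $N(U)\subseteq X$. Let $a_1\rC b_1,\ldots,a_m\rC b_m$ be the components of $C-W$ with at least two vertices, where $m\ge0$. We number them in the order in which they are met along $C$ starting from $z'$. Put
\[
L=\{a_1,b_1,\ldots,a_m,b_m\}\quad\text{and}\quad R=V(G)\setminus(W\cup U\cup L).
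\]
As $C-W$ has $|W|$ components,
\begin{equation}\label{eq:count}
|U|=|W|-m+1\quad\text{and}\quad n=|W|+|U|+2m+|R|=2|W|+m+|R|+1.
\end{equation}
For $v\notin W\cup\{z,z'\}$, the set $\{v,z,z'\}$ is independent. Thus
\begin{equation}\label{eq:deg}
\deg(v)\ge n-2|W|=m+|R|+1\quad\text{for all } v\in V(G)\setminus(W\cup\{z,z'\}).
\end{equation}
By Claim~\ref{cl:succ}(1), both $U\cup\{a_1,\ldots,a_m\}$ and $U\cup\{b_1,\ldots,b_m\}$ are independent. In particular,
\begin{equation}\label{eq:NU}
N(U)\subseteq W\cup R.
\end{equation}

\begin{CLA}\label{cl:ends}
We have $a_i\not\sim b_j$ whenever $i\ne j$.
\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:ends}]
A \emph{linear forest} is a graph whose components are paths. Let $F=C-(U\setminus\{z\})$. This is a spanning linear forest of $G-U$ with $|U|-1$ components. Every vertex of $L\cup R$ has degree two in $F$, and the degrees in $F$ of the vertices of $W$ sum to $2m$. We observe the following.
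\begin{quote}
$(*)$ No spanning linear forest of $G-U$ with $|E(F)|-1$ edges has degree two at every vertex of $L\cup R$.
\end{quote}
Indeed, such a forest consists of $|U|\ge2$ paths with all their ends in $W$. As $W$ is complete to $U$, the vertices of $U$ would link these paths into a Hamilton cycle of $G$.

Call $(i,j)$ \emph{bad} if $i\ne j$ and $a_i\sim b_j$. For a bad pair, let $F_{ij}=F-\{a_i^-a_i,\,b_jb_j^+\}$. If $a_i\rC b_j$ contains a vertex of $U$, then $a_i$ and $b_j$ are ends of different components of $F_{ij}$, and $F_{ij}+a_ib_j$ contradicts $(*)$. So $a_i\rC b_j$ avoids $U$ and is a component of $F_{ij}$. In particular it avoids $z'$, so $i<j$.

Suppose that a bad pair exists, and choose one, $(i,j)$, with $i$ minimum. No pair $(\ell,i)$ is bad, since it would have $\ell<i$. Hence $N(b_i)\subseteq W\cup R\cup\{a_i\}$, and~\eqref{eq:deg} gives $\deg(b_i,W)\ge m$.

Let $F'=F_{ij}-b_ib_i^++a_ib_j$. This is the linear forest obtained from $F_{ij}$ by replacing the component $a_i\rC b_j$ with the path $b_i\lC a_ib_j\lC b_i^+$. It has $|E(F)|-2$ edges, and $b_i$ is the only vertex of $L\cup R$ whose degree in $F'$ is not two. The degrees in $F'$ of the vertices of $W$ sum to $2m-3$, so at most $m-2$ of them equal two. Thus $b_i$ has a neighbor $w\in W\setminus\{b_i^+\}$ of degree at most one in $F'$. The component of $F'$ containing $b_i$ has ends $b_i$ and $b_i^+$, so $w$ is an end of another component. Then $F'+b_iw$ contradicts $(*)$.
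\end{proof}

\begin{CLA}\label{cl:L}
The set $W$ is complete to $L$.
\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:L}]
Suppose that $w\in W$ and $v\in L$ are non-adjacent. The vertex $v$ has no neighbor in $U$, and by Claim~\ref{cl:ends} it has at most one in $L$. Apply Claim~\ref{cl:shift} to $w$ and $v$ with $Z=U$. By~\eqref{eq:NU}, $v$ has at least $|U|$ non-neighbors in $W\cup R$. So by~\eqref{eq:count},
\[
\deg(v)\le1+|W|+|R|-|U|=m+|R|,
\]
contrary to~\eqref{eq:deg}.
\end{proof}

\begin{CLA}\label{cl:R}
The set $W$ is complete to $V(G)\setminus X$.
\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:R}]
Suppose that $w\in W$ and $v\notin X$ are non-adjacent. By Claim~\ref{cl:L}, $U\cup L\subseteq N(w)$, so $v\in R$. Since $N(U)\subseteq X$, the vertex $v$ has no neighbor in $U$. By Claim~\ref{cl:shift} with $Z=U\cup L$, it also has $|U|+2m$ non-neighbors in $N(U\cup L)\setminus\{v\}$. This last set is disjoint from $U$ by~\eqref{eq:NU}. So by~\eqref{eq:count},
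\[
\deg(v)\le n-1-2|U|-2m=m+|R|-2,
\]
contrary to~\eqref{eq:deg}.
\end{proof}

It remains to consider pairs inside $X$. As $X$ contains no two consecutive vertices of $C$, we have $n\ge2|X|+1$. By Claim~\ref{cl:R}, every vertex of $W$ has degree at least $n-|X|>n/2$. So $W$ is a clique by Claim~\ref{cl:shift}, and hence $\deg(w)\ge n-1-|B|$ for every $w\in W$. For $v\in B$, \eqref{eq:deg} gives $\deg(v)\ge n-2|W|\ge2|B|+1$. Thus $\deg(w)+\deg(v)\ge n$, and $w\sim v$ by Claim~\ref{cl:shift}.

Therefore $W$ is a universal clique, and $|W|\ge\sigma/3$ by Claim~\ref{cl:twins}.
\end{proof}

\section{Proof of Theorem~\ref{thm:cover}}

Call a path \emph{short} if it has at most two vertices. A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching; this includes $K_1$. A \emph{sun} is either $K_1$ or a graph obtained from a factor-critical graph by attaching a pendant vertex to each vertex. Let $\sun(H)$ be the number of components of $H$ that are suns. We use the following theorem of Kaneko~\cite{Kan}.

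\begin{THM}\label{thm:kaneko}
A graph $H$ has a path cover with no short path if and only if $\sun(H-S)\le2|S|$ for every $S\subseteq V(H)$.
\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The order and the parameters $\pi$ and $s$ are additive over components, and $4\pi(K_1)=|V(K_1)|+3s(K_1)$. So we may assume that $H$ is connected and has $n\ge2$ vertices.

Suppose first that $H$ is a sun, built from a factor-critical graph on $2j+1$ vertices. A matching of size $j$ in that graph, together with the pendant edges, forms a path cover of $H$ with $j+1$ paths. Thus $4\pi(H)\le4j+4=n+2\le n+3s(H)-1$.

Now assume that $H$ is not a sun, and let $k=s(H)-1\ge0$.

\begin{CLA}\label{cl:short}
The graph $H$ has a path cover with at most $k$ short paths.
\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:short}]
We have $\sun(H)=0$, and $\sun(H-S)\le c(H-S)\le|S|+k+1$ for every $S$. Hence
\begin{equation}\label{eq:sun}
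\sun(H-S)\le2|S|+k\quad\text{for all } S\subseteq V(H).
\end{equation}
If $k=0$, we are done by Theorem~\ref{thm:kaneko}. Otherwise, form $H'$ from $H$ by adding a set $I$ of $k$ isolated vertices and then a universal clique $K$ of size $k$.

We check the condition of Theorem~\ref{thm:kaneko} for $S'\subseteq V(H')$. It holds for $S'=\emptyset$, because $H'$ is connected and no sun on more than two vertices has a vertex adjacent to all others. If $S'\ne\emptyset$ and $K\not\subseteq S'$, it holds because $H'-S'$ is connected. If $K\subseteq S'$, put $S=S'\cap V(H)$. Then~\eqref{eq:sun} gives
\[
\sun(H'-S')\le\sun(H-S)+k\le2|S|+2k\le2|S'|.
\]

So $H'$ has a path cover with no short path. Delete $K$ from it to get a path cover of $H'-K$. Each short path of the new cover was joined to $K$ by an edge of the old cover, so there are at most $2k$ short paths. Exactly $k$ of them are the vertices of $I$, and discarding these proves the claim.
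\end{proof}

Among the path covers of $H$ with at most $k$ short paths, choose $\mathcal P$ with the fewest paths. For $Q\in\mathcal P$, let $L(Q)=V(Q)$ if $Q$ is short or its ends are adjacent. Otherwise, let $L(Q)$ consist of the two ends of $Q$.

\begin{CLA}\label{cl:noedge}
For distinct $Q,Q'\in\mathcal P$, no edge of $H$ joins $L(Q)$ and $L(Q')$.
\end{CLA}

\begin{proof}[Proof of Claim~\ref{cl:noedge}]
Every vertex of $L(Q)$ is an end of some path with vertex set $V(Q)$, and likewise for $Q'$. An edge between the two sets would let us replace $Q$ and $Q'$ by a single path. The new path is short only if both $Q$ and $Q'$ are short, so this contradicts the choice of $\mathcal P$.
\end{proof}

Let $S=V(H)\setminus\bigcup_{Q\in\mathcal P}L(Q)$. By Claim~\ref{cl:noedge}, $c(H-S)-|S|$ is a sum of contributions from the paths of $\mathcal P$. A path $Q$ contributes $1$ if $L(Q)=V(Q)$, and $2-(|V(Q)|-2)$ otherwise. So $Q$ contributes at least $4-|V(Q)|$ if it is not short, and at least $2-|V(Q)|$ if it is short. Therefore
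\[
s(H)\ge c(H-S)-|S|\ge4|\mathcal P|-n-2k.
\]
As $k=s(H)-1$, we conclude that $4\pi(H)\le4|\mathcal P|\le n+3s(H)-2$.
\end{proof}

\end{document}
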